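# Strictifying Reedy Sections by Slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balzin put a model structure on the sections of a family of model categories over a Reedy category, and compared its localisation with the sections of the localised family. We give short proofs of both results. By passing to slices of the family, we reduce the comparison to the strictification of a single section. The comparison needs two conditions that the original proof uses without stating. We show that neither can be omitted and that, given the first, the second is necessary and sufficient.

## Introduction

A diagram of Reedy shape $\mathcal R$ in a model category $\mathcal M$ can be built one object at a time, by factoring a map from a latching object to a matching object. This gives $\mathrm{Fun}(\mathcal R,\mathcal M)$ a model structure. It has the expected homotopy theory: if $L$ denotes localisation in quasicategories, then $L\mathrm{Fun}(\mathcal R,\mathcal M)\simeq \mathrm{Fun}(\mathcal R,L\mathcal M)$ [Cis, Theorem 7.9.8]. Balzin [Bal] extended both statements to the case where the model category varies with the object of $\mathcal R$.

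### The model structure on sections

A family of categories is a functor $\mathcal E\to\mathcal R$, and its sections take the place of diagrams. If the family is a *semifibration*, each section $S$ has a latching object $\mathrm{Lat}_xS$ and a matching object $\mathrm{Mat}_xS$ in the fibre $\mathcal E(x)$. *Admissibility* asks that these constructions respect the model structures of the fibres. The definitions are recalled in Sections 1 and 2.

**Theorem 1** ([Bal, Theorem 1]). *The sections of an admissible model semifibration $\mathcal E\to\mathcal R$ form a model category $\mathrm{Sect}(\mathcal R,\mathcal E)$, with the Reedy cofibrations, the Reedy fibrations and the objectwise weak equivalences.*

We prove this by the classical Reedy induction [Hov, §5.2]. The same induction constructs limits and colimits, so the preparatory theory of [Bal, §§1.2–1.4] is not required.

### Strictification

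The harder result concerns *left model Reedy fibrations*. These are the admissible model semifibrations which are opfibrations over $\mathcal R$ and fibrations over $\mathcal R_-$. Write $f_!$ for the transition functors, and $\gamma:\mathcal E\to L\mathcal E$ for the localisation along the fibrewise weak equivalences. We consider two conditions, in which $S$ ranges over the Reedy cofibrant-fibrant sections and $x$ over the objects of $\mathcal R$.

**(C)** The functors $f_!$ preserve cofibrant objects, and $\mathrm{Lat}_xS$ is cofibrant.

**(H)** The colimit defining $\mathrm{Lat}_xS$ is a homotopy colimit. That is, the map
$$H_xS:=\operatorname*{colim}_{(k:y\to x)\in Lat(x)}\gamma\, k_!S(y)\longrightarrow\gamma\,\mathrm{Lat}_xS$$
is an equivalence in the localisation of $\mathcal E(x)$.

**Theorem 2.** *Let $\mathcal E\to\mathcal R$ be a left model Reedy fibration satisfying* (C). *The functor*
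$$L\,\mathrm{Sect}(\mathcal R,\mathcal E)\longrightarrow\mathrm{Sect}(\mathcal R,L\mathcal E)$$
*is an equivalence if and only if* (H) *holds.*

The statement of [Bal, Theorem 2] mentions neither condition, but its proof uses both. Condition (C) enters in Corollary 3.35 and Proposition 3.40 there, and (H) at the end of the proof of Theorem 3.37. The statement is false if either is left out, as Examples 4.2 and 4.3 show. Thus the "if" part of Theorem 2 is Balzin's theorem with its implicit hypotheses supplied, and the "only if" part shows that (H) cannot be weakened.

Both conditions hold for every Quillen presheaf (Lemma 4.1). As in [Bal], we assume neither cofibrant generation nor functorial factorisations, and the functors $f_!$ along $\mathcal R_+$ need not preserve colimits.

The proof has three steps.

1. A conservative functor which preserves finite limits is an equivalence as soon as it is essentially surjective on all slices. For the comparison functor, the first two properties are checked fibre by fibre.
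2. The slice of $\mathrm{Sect}(\mathcal R,\mathcal E)$ over a fibrant section $Y$ is the category of sections of another family $\mathcal E/Y$ of the same kind. So it suffices to prove essential surjectivity for all families.
3. A single higher section is strictified by Reedy induction. Each step strictifies one factorisation of one map in one fibre.

Theorem 2 goes back to Hirschowitz and Simpson [HS, §18], as does the use of Reedy induction to prove it. The only earlier proof at this level of generality that we know is Balzin's. He expresses both sides as limits of towers of pullback squares and then compares the towers. This requires hammock localisations, simplicial resolutions of sections, homotopy limits of simplicial categories, a separate proof for $\mathrm{Fun}([n],\mathcal M)$, and the naturality of the higher induction squares. None of these occurs below, and no mapping space between sections is computed. Spitzweck [Spi] and Harpaz [Har] treat more special families; the shorter proof in [Har] is for simplicial combinatorial Quillen presheaves.

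Step 1 is Cisinski's approximation theorem [Cis, §7.6], which descends from Waldhausen's and also underlies his treatment of constant families. We include its short proof, and we do not assume the constant case. The simplification comes from Step 2, which makes that criterion apply to families.

### Organisation of the paper

Section 1 describes sections inductively, and Section 2 proves Theorem 1. Section 3 lists the results we quote and proves the comparison. Section 4, which is not needed for that proof, gives examples, counterexamples and the necessity of (H).

## 1. Semifibrations

Throughout, $\mathcal R$ is a Reedy category. Thus it is small, its objects have degrees in $\mathbb N$, and it has wide subcategories $\mathcal R_-$ and $\mathcal R_+$ whose non-identity maps respectively lower and raise the degree. Every map is uniquely a composite $f^+f_-$ with $f_-\in\mathcal R_-$ and $f^+\in\mathcal R_+$. The non-identity $\mathcal R_+$-maps into $x$ form the category $Lat(x)$, and the non-identity $\mathcal R_-$-maps out of $x$ form $Mat(x)$.

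Fix a well-ordering of the objects along which the degree does not decrease. It gives full subcategories $\mathcal R_{<x}\subset\mathcal R_{\le x}$, which are closed under Reedy factorisations. Our inductions run along this ordering, and at limit stages we take unions.

For a functor $\mathcal E\to\mathcal R$, let $\mathcal E_f(A,B)$ be the set of maps $A\to B$ lying over $f$.

**Definition 1.1.** The functor $\mathcal E\to\mathcal R$ is a *semifibration* if the following holds for all $f:y\to x$ in $\mathcal R_+$, $g:x\to z$ in $\mathcal R_-$, $A\in\mathcal E(y)$ and $B\in\mathcal E(z)$.

1. The functor $\mathcal E_f(A,-)$ on $\mathcal E(x)$ is corepresented by an object $f_!A$.
2. The functor $\mathcal E_g(-,B)$ on $\mathcal E(x)$ is represented by an object $g^*B$.
3. Composition gives a bijection $\mathcal E(x)(f_!A,g^*B)\to\mathcal E_{gf}(A,B)$.

**Remark 1.2.** For an opfibration, (3) is automatic. In [Bal, Definition 1.38] only its surjectivity is required, and injectivity is then asserted in Proposition 1.40. It has to be part of the definition. Indeed, give $[2]$ the degrees $0,2,1$, and take the fibres $\{A\}$, $\mathbf{Set}$, $\{B\}$, with $\mathcal E(A,X)=X$, $\mathcal E(X,B)=\{0,1\}^X$ and a single map $A\to B$. Sections are pointed sets with a map to $\{0,1\}$. They form a disconnected category, which has no model structure.

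Assume that the fibres are bicomplete, and let $S$ be a section over $\mathcal R_{<x}$. Write $S_k=S(y)$ for $k:y\to x$ in $Lat(x)$, and $S_n=S(z)$ for $n:x\to z$ in $Mat(x)$. Put
$$\mathrm{Lat}_xS=\operatorname*{colim}_{k\in Lat(x)}k_!S_k,\qquad \mathrm{Mat}_xS=\lim_{n\in Mat(x)}n^*S_n .$$
By (3), the maps $S(nk)$ correspond to maps $k_!S_k\to n^*S_n$, naturally in $k$, $n$ and $S$. They assemble into a natural map $c:\mathrm{Lat}_xS\to\mathrm{Mat}_xS$.

**Lemma 1.3.** *Extensions of $S$ to $\mathcal R_{\le x}$ correspond to factorisations $\mathrm{Lat}_xS\to S(x)\to\mathrm{Mat}_xS$ of $c$. For sections $S,T$ over $\mathcal R_{\le x}$, extensions of a map $u$ between their restrictions correspond to maps $S(x)\to T(x)$ compatible with $\mathrm{Lat}_xu$ and $\mathrm{Mat}_xu$.*

**Proof.** A factorisation of $c$ amounts to a cocone $S(k):S_k\to S(x)$ and a cone $S(n):S(x)\to S_n$, lying over the maps $k$ and $n$, such that $S(n)S(k)=S(nk)$. An extension provides such data.

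Conversely, given the data, we must put $S(f^+f_-)=S(f^+)S(f_-)$. By Reedy factorisation, it suffices to check functoriality on three kinds of composable pairs of non-identity maps: both in $\mathcal R_+$, both in $\mathcal R_-$, and an $\mathcal R_+$-map followed by an $\mathcal R_-$-map. For degree reasons, $x$ can occur only as the last, the first and the middle object respectively. These cases are the three conditions on the data.

Finally, naturality of a map of sections need only be checked on $\mathcal R_{<x}$ and on the maps $k$ and $n$. ∎

**Lemma 1.4.** *The category $\mathrm{Sect}(\mathcal R,\mathcal E)$ is bicomplete.*

**Proof.** Let $(S_i)$ be a small diagram, and suppose that its limit $T$ has been constructed over $\mathcal R_{<x}$. Put
$$T(x)=\lim_iS_i(x)\times_{\lim_i\mathrm{Mat}_xS_i}\mathrm{Mat}_xT.$$
The maps $\mathrm{Lat}_xT\to\mathrm{Lat}_xS_i\to S_i(x)$ and $c$ define a map $\mathrm{Lat}_xT\to T(x)$. By Lemma 1.3, this extends the cone to $\mathcal R_{\le x}$.

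Given another cone $U\to S_i$, the induced map $U\to T$ over $\mathcal R_{<x}$ has exactly one component $U(x)\to T(x)$ compatible with the cones and the matching maps. That component is compatible with the latching maps, as one checks on the two factors. Colimits are dual. ∎

This is the usual construction of limits in a fibred category; see [CM] for this view of Reedy induction. The formula and its dual show that $T(x)=\mathrm{Mat}_xT$ for the terminal section, and $T(x)=\mathrm{Lat}_xT$ for the initial one.

## 2. The Reedy model structure

Model categories are bicomplete, and their factorisations need not be functorial. A *model semifibration* is a semifibration whose fibres are model categories, such that $f_!$ preserves cofibrations and trivial cofibrations for $f\in\mathcal R_+$, and $g^*$ preserves fibrations and trivial fibrations for $g\in\mathcal R_-$.

A map of sections $u:S\to T$ induces maps
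$$\ell_xu:S(x)\sqcup_{\mathrm{Lat}_xS}\mathrm{Lat}_xT\to T(x),\qquad m_xu:S(x)\to T(x)\times_{\mathrm{Mat}_xT}\mathrm{Mat}_xS .$$
It is a *Reedy cofibration* if all $\ell_xu$ are cofibrations, and a *Reedy fibration* if all $m_xu$ are fibrations. Accordingly, $S$ is *Reedy cofibrant-fibrant* if each $\mathrm{Lat}_xS\to S(x)$ is a cofibration and each $S(x)\to\mathrm{Mat}_xS$ is a fibration.

**Definition 2.1.** A model semifibration is *admissible* if the following holds for every $u$.

1. If all $\ell_xu$ are cofibrations (resp. trivial cofibrations), then so are all $\mathrm{Lat}_xu$.
2. If all $m_xu$ are fibrations (resp. trivial fibrations), then so are all $\mathrm{Mat}_xu$.

**Lemma 2.2.** *Let $u:S\to T$ be a Reedy cofibration in an admissible model semifibration.*

1. *Each $u_x$ is a cofibration.*
2. *If $\ell_yu$ is a weak equivalence for all $y<x$, then $\mathrm{Lat}_xu$ is a trivial cofibration.*
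3. *On any initial segment of the ordering, all $u_y$ are weak equivalences if and only if all $\ell_yu$ are.*

*The dual statements hold for Reedy fibrations.*

**Proof.** The map $u_x$ is a pushout of $\mathrm{Lat}_xu$ followed by $\ell_xu$. This gives (1). It also shows, by induction and two-out-of-three, that (2) implies (3).

For (2), define $u':S\to T'$ to agree with $u$ over $\mathcal R_{<x}$, and for $z\ge x$ put inductively
$$T'(z)=S(z)\sqcup_{\mathrm{Lat}_zS}\mathrm{Lat}_zT'.$$
The map $T'(z)\to\mathrm{Mat}_zT'$ is induced by $c$ and $S(z)\to\mathrm{Mat}_zS\to\mathrm{Mat}_zT'$. All the maps $\ell_zu'$ are trivial cofibrations, hence so is $\mathrm{Lat}_xu'=\mathrm{Lat}_xu$. ∎

**Proof of Theorem 1.** Limits and colimits exist by Lemma 1.4. Two-out-of-three is clear, and the retract axiom holds because $\ell_x$ and $m_x$ are functorial. By Lemma 2.2, a Reedy cofibration $u$ is trivial exactly when all $\ell_xu$ are, and dually.

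To factor $S\to T$, suppose that $S\to U\to T$ has been constructed over $\mathcal R_{<x}$. Choose a factorisation of the required kind in $\mathcal E(x)$,
$$S(x)\sqcup_{\mathrm{Lat}_xS}\mathrm{Lat}_xU\longrightarrow U(x)\longrightarrow T(x)\times_{\mathrm{Mat}_xT}\mathrm{Mat}_xU .$$
By Lemma 1.3, it extends the factorisation to $\mathcal R_{\le x}$.

Consider a lifting problem of a Reedy cofibration $i$ against a Reedy fibration $p$. By Lemma 1.3, extending a solution from $\mathcal R_{<x}$ to $\mathcal R_{\le x}$ is a lifting problem of $\ell_xi$ against $m_xp$. This can be solved if $i$ or $p$ is trivial.

The retract argument now characterises cofibrations and fibrations by lifting properties, so both classes are closed under composition. ∎

## 3. Comparison with higher sections

We identify categories with their nerves and enlarge the universe when necessary. We use the two equivalent models for slices [HTT, 4.2.1.5] interchangeably.

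### 3.1. Recollections

Besides the basic theory of quasicategories, we quote the following results. In the first four, $\mathcal M$ is a model category and $\gamma:\mathcal M\to L\mathcal M$ is its localisation.

**(F1)** The functor $\gamma$ inverts only the weak equivalences. For $X$ cofibrant and $Y$ fibrant, every map $\gamma X\to\gamma Y$ is homotopic to the image of a map of $\mathcal M$ [Qui, Chapter I]. Hence, for $Y$ fibrant, every map $Z\to\gamma Y$ is equivalent over $\gamma Y$ to the image of a fibration $X\to Y$ with $X$ cofibrant.

**(F2)** The limit of a Reedy fibrant diagram on a small inverse category is fibrant [Hov, §5.1] and is preserved by $\gamma$ [BHH, Proposition 2.5.6]. Together with (F1), this gives products and pullbacks in $L\mathcal M$, hence all small limits. The dual statements hold for colimits.

**(F3)** For a Quillen pair $F\dashv G$, the derived functor $\mathbb LF$ between the localisations has a right adjoint [Hin, Proposition 1.5.1]. If $Y$ is fibrant and $X\to GY$ is a cofibrant replacement, then $FX\to Y$ is a counit. The last claim can be checked in homotopy categories, where it is Quillen's adjunction theorem.

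**(F4)** For any object $Y$, the category of weak equivalences $X\to Y$ with $X$ cofibrant is weakly contractible [Hin, 1.3.7], [BHH, Lemma 2.4.8].

**(F5)** For a relative category $\mathcal C$, let $w\mathcal C^{[n]}$ be the category of functors $[n]\to\mathcal C$ and objectwise weak equivalences. A relative functor which induces weak homotopy equivalences $w\mathcal C^{[n]}\to w\mathcal D^{[n]}$ for all $n$ induces an equivalence $L\mathcal C\to L\mathcal D$ [MG, Theorem 3.8]; see also [AC].

**(F6)** Let $\mathcal C\to\mathcal R$ be an opfibration whose fibres carry saturated classes of weak equivalences, preserved by the transition functors. Then $L\mathcal C\to\mathcal R$ is a coCartesian fibration, and $\mathcal C\to L\mathcal C$ preserves coCartesian arrows and is a localisation on each fibre [Hin, Proposition 2.1.4 and its proof].

**(F7)** Put $P=\mathcal R_{<x}/x$ and $Q=x\backslash\mathcal R_{<x}$. The square
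$$\begin{array}{ccc}P\star Q&\longrightarrow&\mathcal R_{<x}\\ \downarrow&&\downarrow\\ P\star\{x\}\star Q&\longrightarrow&\mathcal R_{\le x}\end{array}$$
is a homotopy pushout in the Joyal model structure [HTT, Proposition A.2.9.14].

These results, or close variants, are also ingredients of the proof in [Bal].

### 3.2. Recognising localisations

Both results of this subsection are due to Cisinski [Cis, §7.6].

**Proposition 3.1.** *Let $F:\mathcal M\to\mathcal B$ be a functor from a model category to a quasicategory. Assume that*

* (a) *a map is a weak equivalence if and only if $F$ inverts it;*
* (b) *$F$ preserves the terminal object, and pullbacks of pairs of fibrations between fibrant objects;*
* (c) *$\mathcal M/Y\to\mathcal B/FY$ is essentially surjective for every fibrant $Y$.*

*Then the induced functor $\Phi:L\mathcal M\to\mathcal B$ is an equivalence.*

**Proof.** By (F1), every arrow or cospan of $L\mathcal M$ is equivalent to the image of one consisting of fibrations between fibrant objects. Using (F2), we see that $\Phi$ is conservative, preserves finite limits and is essentially surjective on all slices. Slicing over the terminal object $1$ shows that it is essentially surjective.

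Consider the maps $\varphi_X:\mathrm{Map}(1,X)\to\mathrm{Map}(1,\Phi X)$. Any map $1\to\Phi X$ is equivalent over $\Phi X$ to the image of some $X'\to X$, and $X'$ is terminal by conservativity. So every $\varphi_X$ is surjective on $\pi_0$.

For $s,t:1\to X$, the map that $\varphi_X$ induces on the spaces of paths from $s$ to $t$ is $\varphi_{1\times_X1}$. Hence every $\varphi_X$ is bijective on $\pi_0$. Taking $s=t$ and iterating, it is bijective on all homotopy groups.

This argument used only the three properties of $\Phi$ listed at the start, and these pass to $L\mathcal M/Y\to\mathcal B/\Phi Y$. Since $\mathrm{Map}(Y,X)\simeq\mathrm{Map}_{/Y}(Y,Y\times X)$ and $\Phi$ preserves products, $\Phi$ is fully faithful. ∎

**Corollary 3.2.** *Let $B$ be a fibrant object of $\mathcal M$.*

1. *The functor $\mathcal M/B\to L\mathcal M/\gamma B$ is a localisation.*
2. *Let $c:A\to B$ be a map with $A$ cofibrant. Every object of the quasicategory $\gamma c\backslash(L\mathcal M/\gamma B)$ of factorisations of $\gamma c$ is equivalent to the image of a factorisation of $c$ as a cofibration followed by a fibration.*

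**Proof.** For (1), apply Proposition 3.1. Pullbacks in a slice are computed in the underlying category, so (b) follows from (F2). A slice of a slice is a slice of the underlying category, so (a) and (c) follow from (F1).

For (2), note that $c$ is cofibrant in $\mathcal M/B$. By (1) and its dual, $c\backslash(\mathcal M/B)\to\gamma c\backslash(L\mathcal M/\gamma B)$ is a localisation. The stated factorisations are the cofibrant-fibrant objects of its source. ∎

### 3.3. Localisation in families

In this subsection and the next, a *family* is an opfibration $\mathcal E\to\mathcal R$ in model categories such that

* every $f_!$ preserves cofibrant objects, cofibrations and trivial cofibrations;
* $g_!$ has a right adjoint $g^*$ for every $g\in\mathcal R_-$.

A left model Reedy fibration satisfying (C) is a family. We do not require families to be admissible.

**Definition 3.3.** A *fibrewise localisation* of a family is a functor $\gamma:\mathcal E\to\mathcal X$ over $\mathcal R$ such that $q:\mathcal X\to\mathcal R$ is a coCartesian fibration, each $\mathcal E(x)\to\mathcal X(x)$ is a localisation, and $\gamma$ sends opcartesian arrows with cofibrant source to coCartesian edges.

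The next lemma is contained in [Bal, Corollary 3.29]; compare [NS, Appendix A]. The argument follows [Hin, 1.3.7].

**Lemma 3.4.** *The functor $\mathcal E\to L\mathcal E$ is a fibrewise localisation.*

**Proof.** Let $\mathcal E_c\subset\mathcal E$ be the full subcategory of objects which are cofibrant in their fibres. By Ken Brown's lemma, (F6) applies to $\mathcal E_c\to\mathcal R$. It therefore suffices to show that $L\mathcal E_c\to L\mathcal E$ is an equivalence. The corresponding statement for a fibre is the case $\mathcal R=[0]$.

We use (F5). The category $w\mathcal E^{[n]}$ is the disjoint union, over $\sigma:[n]\to\mathcal R$, of the categories of weak equivalences $w\mathcal N$, where $\mathcal N=\mathrm{Sect}([n],\sigma^*\mathcal E)$. The corresponding part of $w\mathcal E_c^{[n]}$ is $w\mathcal N'$, where $\mathcal N'\subset\mathcal N$ consists of the objectwise cofibrant sections.

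Regard $[n]$ as a direct category. For $i>0$ the latching object at $i$ has the form $f_!S(i-1)$. Induction on $i$ shows that $\sigma^*\mathcal E$ is admissible, so $\mathcal N$ is a model category by Theorem 1. The same induction shows that its subcategory $\mathcal N_c$ of cofibrant objects lies in $\mathcal N'$.

By (F4) and Quillen's Theorem A, both $w\mathcal N_c\to w\mathcal N'$ and $w\mathcal N_c\to w\mathcal N$ are weak homotopy equivalences. Hence so is $w\mathcal N'\to w\mathcal N$. ∎

From now on, $\gamma:\mathcal E\to\mathcal X$ is any fibrewise localisation. We write $\mathrm{Map}_f$ for the space of maps of $\mathcal X$ over $f$, and $\mathrm{Map}$ for mapping spaces in a fibre.

**Lemma 3.5.** *For $g\in\mathcal R_-$ and $B$ fibrant, $\gamma$ sends $g^*B\to B$ to a Cartesian edge. In particular, $\mathcal X$ has all Cartesian lifts of $\mathcal R_-$-maps.*

**Proof.** The transition functor of $\mathcal X$ along $g$ is $\mathbb Lg_!$. Choose a cofibrant replacement $C\to g^*B$. Our edge is equivalent to the composite $\gamma C\to\gamma g_!C\to\gamma B$, in which the first edge is coCartesian and the second is a counit by (F3). Hence, for a coCartesian edge $A\to f_!A$ ending in the fibre of $C$,
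$$\mathrm{Map}_f(A,\gamma C)\simeq\mathrm{Map}(f_!A,\gamma C)\simeq\mathrm{Map}_g(f_!A,\gamma B)\simeq\mathrm{Map}_{gf}(A,\gamma B).$$
This says that the edge is Cartesian. ∎

For a section $Y$, let $\mathcal E/Y\to\mathcal R$ be the category of fibrewise arrows $A\to Y(x)$. A map over $f$ is a map of $\mathcal E$ over $f$ compatible with $Y(f)$. Similarly, let $\mathcal X/\gamma Y$ be the pullback along $\gamma Y$ of the target projection
$$\mathrm{Fun}([1],\mathcal X)\times_{\mathrm{Fun}([1],\mathcal R)}\mathcal R\longrightarrow\mathcal X .$$
By construction,
$$\mathrm{Sect}(\mathcal R,\mathcal E/Y)=\mathrm{Sect}(\mathcal R,\mathcal E)/Y,\qquad\mathrm{Sect}(\mathcal R,\mathcal X/\gamma Y)=\mathrm{Sect}(\mathcal R,\mathcal X)/\gamma Y.\tag{3.1}$$

**Lemma 3.6.** *Let $\mathcal E$ be an admissible family and $Y$ a fibrant section. Then $\mathcal E/Y$ is a family, and $\mathcal E/Y\to\mathcal X/\gamma Y$ is a fibrewise localisation. If $\mathcal E$ satisfies* (C) *and* (H), *then so does $\mathcal E/Y$.*

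**Proof.** Opcartesian arrows, fibrewise colimits and the model structures on the fibres of $\mathcal E/Y$ are created in $\mathcal E$. For $g:x\to z$ in $\mathcal R_-$, the right adjoint of $g_!$ is $B\mapsto g^*B\times_{g^*Y(z)}Y(x)$. So $\mathcal E/Y$ is a family.

The space of maps over $f:x\to y$ in $\mathcal X/\gamma Y$ is a homotopy fibre of
$$\mathrm{Map}_f(A,B)\to\mathrm{Map}_f(A,\gamma Y(y)).$$
Hence an edge is coCartesian if its image in $\mathcal X$ is. Such lifts exist, because $A\to\gamma Y(x)\to\gamma Y(y)$ factors through $f_!A$.

The functors $g^*$ preserve limits, so the terminal section of $\mathcal E$ is objectwise terminal. Each $Y(x)$ is then fibrant by Lemma 2.2, and the functors on fibres are localisations by Corollary 3.2(1).

Latching objects in $\mathcal E/Y$ are those of $\mathcal E$, and the matching object of $S\to Y$ is $Y(x)\times_{\mathrm{Mat}_xY}\mathrm{Mat}_xS$. So a cofibrant-fibrant section of $\mathcal E/Y$ is a Reedy fibration $S\to Y$ with $S$ cofibrant. Such an $S$ is cofibrant-fibrant in $\mathcal E$. Thus (C) is inherited. So is (H), because $\mathcal X(x)/\gamma Y(x)\to\mathcal X(x)$ reflects colimits. ∎

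### 3.4. Strictifying one section

We need a small part of the higher Reedy induction of [HTT, Remark A.2.9.16] and [Bal, Proposition 3.17]; see also [HRS, §5.4]. Fix $x$, and put $K=Lat(x)$ and $N=Mat(x)$.

Suppose given a diagram $d:A\star B\to\mathcal X$ and an extension of $qd$ to $A\star\{x\}\star B$ which sends the middle vertex to $x$. Let $D(A,B)$ be the quasicategory whose $r$-simplices are the extensions of $d$ to
$$A\star\Delta^r\star B\to\mathcal X$$
lying over $A\star\Delta^r\star B\to A\star\{x\}\star B\to\mathcal R$. Thus $D(A,B)$ parametrises the ways of inserting an object of $\mathcal X(x)$ between $A$ and $B$.

For $A'\subset A$, lifting $\partial\Delta^r\subset\Delta^r$ against $D(A,B)\to D(A',B)$ means extending along
$$(A\star U)\cup(A'\star V)\subset A\star V,\tag{3.2}$$
where $U=\partial\Delta^r\star B$ and $V=\Delta^r\star B$. Consequently $D(A,B)\to D(A',B)$ is a trivial fibration in the following two cases.

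**(R1)** The inclusion $A'\subset A$ is right anodyne. Then (3.2) is inner anodyne [HTT, 2.1.2.3]. This applies to any inclusion of categories which has a left adjoint, since it is cofinal [HTT, 4.1.3.1 and 4.1.1.3].

**(R2)** The inclusion is $K\subset K^\triangleright$, the whole diagram lies over $K\star\{x\}\star N$ with the cone point over $x$, and $d|_{K^\triangleright}$ is a *relative colimit*. By this we mean a colimit relative to the pullback of $q$ to $K\star\{x\}\star N$. The definition of a relative colimit [HTT, 4.3.1.1] says exactly that extensions along (3.2) exist over that base for all inclusions $U\subset V$.

Dual statements hold in the variable $B$.

**Lemma 3.7.** *Let $Z$ be a section of $\mathcal X$ over $\mathcal R_{<x}$. Transport its values to $\mathcal X(x)$ by natural transformations $Z_k\to k_!Z_k$ and $n^*Z_n\to Z_n$ consisting of coCartesian and Cartesian edges respectively. Then $H=\operatorname{colim}_kk_!Z_k$ is a relative colimit of $Z|_K$, and $M=\lim_nn^*Z_n$ is a relative limit of $Z|_N$.*

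**Proof.** We check the universal properties on mapping spaces. Let $g$ be either $\mathrm{id}_x$ or an object of $N$, and let $C$ lie over its target. Lemma 3.5 provides a Cartesian edge $g^*C\to C$, and
$$\mathrm{Map}_g(H,C)\simeq\mathrm{Map}(H,g^*C)\simeq\lim_k\mathrm{Map}(k_!Z_k,g^*C)\simeq\lim_k\mathrm{Map}_{gk}(Z_k,C).$$
Similarly, let $f$ be either $\mathrm{id}_x$ or an object of $K$, and let $C$ lie over its source. Then
$$\mathrm{Map}_f(C,M)\simeq\mathrm{Map}(f_!C,M)\simeq\lim_n\mathrm{Map}(f_!C,n^*Z_n)\simeq\lim_n\mathrm{Map}_{nf}(C,Z_n).$$
In both cases the composite is the map induced by the cone. ∎

For such a $Z$, let $\mathcal F(Z)$ be the fibre over $Z$ of the categorical fibration
$$\rho:\mathrm{Sect}(\mathcal R_{\le x},\mathcal X)\to\mathrm{Sect}(\mathcal R_{<x},\mathcal X).$$
Each object of $\mathcal F(Z)$ restricts to a vertex of $D(K,N)$, formed with the diagram $Z|_{K\star N}$.

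**Lemma 3.8.**

1. *Two objects of $\mathcal F(Z)$ whose restrictions are equivalent in $D(K,N)$ are equivalent.*
2. *Every vertex $v$ of $D(K,N)$ is equivalent, as a section over $K\star\{x\}\star N$, to the restriction of some $Z'\in\mathcal F(Z)$. If $v$ maps to the restriction of $Z''\in\mathcal F(Z)$, then $Z'$ can be chosen with a map $Z'\to Z''$ in $\mathcal F(Z)$.*

**Proof.** Let $P,Q$ be as in (F7). Let $\mathcal F'$ be the fibre over $Z|_{P\star Q}$ of the categorical fibration
$$\mathrm{Sect}(P\star\{x\}\star Q,\mathcal X)\to\mathrm{Sect}(P\star Q,\mathcal X).$$
There are functors
$$\mathcal F(Z)\longrightarrow\mathcal F'\longleftarrow D(P,Q)\longrightarrow D(K,N).$$

The first is an equivalence by (F7), since $\mathrm{Sect}(-,\mathcal X)$ takes homotopy pushouts over $\mathcal R$ to homotopy pullbacks. The second is induced by the collapse maps $(P\star\{x\}\star Q)\times\Delta^r\to P\star\Delta^r\star Q$, and is the identity on vertices. The third is a trivial fibration by (R1) and its dual, because Reedy factorisation provides a left adjoint to $K\subset P$ and a right adjoint to $N\subset Q$.

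Both claims follow by lifting vertices and edges to $D(P,Q)$ and mapping them to $\mathcal F'$. ∎

**Proposition 3.9.** *If the family $\mathcal E$ satisfies* (C) *and* (H), *then every section $Z$ of $\mathcal X$ is equivalent to $\gamma S$ for some section $S$ of $\mathcal E$.*

**Proof.** We construct by induction a Reedy cofibrant-fibrant section $S$ and an equivalence $e:\gamma S\to Z$. Suppose that both are given over $\mathcal R_{<x}$. Lift $e$ along $\rho$ to an equivalence $Z'\to Z|_{\mathcal R_{\le x}}$ with $Z'\in\mathcal F(\gamma S)$.

It suffices to find a cofibrant-fibrant extension $S'$ of $S$ with $\gamma S'\simeq Z'$ in $\mathcal F(\gamma S)$. Indeed, $\rho$ is an inner fibration, so the composite $\gamma S'\to Z'\to Z|_{\mathcal R_{\le x}}$ can then be chosen to restrict exactly to $e$.

The latching cone, the matching cone and the map $c:\mathrm{Lat}_xS\to\mathrm{Mat}_xS$ form a strict diagram
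$$K^\triangleright\star N^\triangleleft=K\star\{l\}\star\{m\}\star N\longrightarrow\mathcal E .$$
Let $d$ be its image in $\mathcal X$. We examine the two cones.

*The latching cone.* By Lemma 1.3, successive factorisations extend $S$ to a cofibrant-fibrant section over $\mathcal R$, so (C) and (H) apply to it. By (C), the objects $\mathrm{Lat}_xS$ and $S_k$ are cofibrant, and so the edges $\gamma S_k\to\gamma k_!S_k$ are coCartesian. By (H) and Lemma 3.7, $d|_{K^\triangleright}$ is a relative colimit.

*The matching cone.* The diagram $n\mapsto n^*S_n$ on the inverse category $N$ is Reedy fibrant. Indeed, $n^*$ is right Quillen, so the matching map at $n:x\to z$ is the fibration $n^*(S(z)\to\mathrm{Mat}_zS)$. By (F2), $\mathrm{Mat}_xS$ is fibrant and $\gamma$ preserves this limit. The same reasoning at earlier objects shows that each $S_n$ is fibrant. By Lemmas 3.5 and 3.7, $d|_{N^\triangleleft}$ is a relative limit.

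It follows from (R2), (R1) and their duals that both restriction functors
$$D(K,N)\longleftarrow D(K^\triangleright,N^\triangleleft)\longrightarrow D(\{l\},\{m\})$$
are trivial fibrations. The right-hand term is the quasicategory of factorisations of $\gamma c$ in $\mathcal X(x)$.

Lift the restriction of $Z'$ to a vertex $v$ of the middle term. By Corollary 3.2(2), its image on the right is equivalent to the image of a strict factorisation of $c$,
$$\mathrm{Lat}_xS\rightarrowtail C\twoheadrightarrow\mathrm{Mat}_xS .$$
This factorisation defines a cofibrant-fibrant extension $S'$ of $S$. It also defines a vertex $v'$ of the middle term, whose image on the left is the restriction of $\gamma S'$.

Since $v$ and $v'$ have equivalent images on the right, they are equivalent. Their images on the left are then equivalent, and Lemma 3.8(1) gives $\gamma S'\simeq Z'$. ∎

### 3.5. Proof of the comparison

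**Proof of the "if" part of Theorem 2.** Put $\mathcal X=L\mathcal E$, which is a fibrewise localisation by Lemma 3.4. We apply Proposition 3.1 to
$$\mathrm{Sect}(\mathcal R,\mathcal E)\to\mathrm{Sect}(\mathcal R,\mathcal X).$$

Condition (a) follows from (F1), because equivalences of sections are detected objectwise.

Limits of sections of a coCartesian fibration with complete fibres are computed fibrewise, by the dual of [HTT, Proposition 5.1.2.2]. This applies both to $\mathcal E$ and to $\mathcal X$. Reedy fibrations are objectwise fibrations by Lemma 2.2, so (b) follows from (F2).

Finally, let $Y$ be a fibrant section. By Lemma 3.6, Proposition 3.9 applies to $\mathcal E/Y\to\mathcal X/\gamma Y$. In view of (3.1), its conclusion is (c). ∎

## 4. On the hypotheses

### 4.1. Examples and counterexamples

The two cases below are those treated in the proof of the admissibility criterion [Bal, Lemma 2.10]. The first covers all Quillen presheaves, so the applications in [Bal, §3.4] are unaffected by the additional conditions.

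**Lemma 4.1.** *A family satisfies* (C) *and* (H) *if, for each $x$, one of the following holds:*

1. *$k_!$ preserves colimits for every $k\in Lat(x)$;*
2. *$Lat(x)$ is a disjoint union of categories with terminal objects.*

**Proof.** Let $S$ be Reedy cofibrant. By induction, we may assume that $S(y)$ is cofibrant for $y<x$.

In case (1), the diagram $k\mapsto k_!S_k$ is Reedy cofibrant, since its latching map at $k:y\to x$ is $k_!(\mathrm{Lat}_yS\to S(y))$. In case (2), cofinality identifies both the strict and the homotopy colimit with coproducts of the cofibrant objects $k_!S_k$, taken over the terminal objects $k$ of the components. In either case, apply the dual of (F2). ∎

**Example 4.2** (Condition (H) cannot be omitted). Let $\mathcal R$ be the direct category $a\rightrightarrows b\to x$, in which the two composites are equal. Take the fibres over $a$ and $b$ to be the terminal category. Take $\mathcal E(x)$ to be simplicial sets, with the transition functors selecting $\Delta^0$.

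All latching and matching functors are constant, so this is a left model Reedy fibration, and it satisfies (C). The nerve of $Lat(x)$ is a circle. Hence $\mathrm{Lat}_xS=\Delta^0$, whereas $H_xS=S^1$.

A strict section is a pointed simplicial set. A section of $L\mathcal E$ is a space with a map from $S^1$, and this map is null-homotopic for every section in the essential image of the comparison. So the comparison is not essentially surjective.

**Example 4.3** (Condition (C) cannot be omitted). Let $\mathcal M$ be the lattice $\{\bot,a,b,\top\}$, with $a$ and $b$ incomparable. It has a model structure in which $\bot\to a$ is the only non-identity weak equivalence, all other maps are cofibrations, and every map is a fibration.

Over the direct category $[1]$, take $\mathcal E(0)=\{*\}$ and $\mathcal E(1)=\mathcal M$, with $f_!(*)=a$. This is a left model Reedy fibration satisfying (H). Its strict sections have value $a$ or $\top$ at $1$. However, $*\to a\simeq\bot\to b$ defines a section of $L\mathcal E$ with value $b$.

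The functor $\mathcal E\to[3]$ sending $*,\bot,a,b,\top$ to $0,1,1,2,3$ inverts the weak equivalences. Hence $b$ is equivalent to neither $a$ nor $\top$, and the comparison is again not essentially surjective.

### 4.2. Necessity of (H)

**Proof of the "only if" part of Theorem 2.** Assume that the comparison is an equivalence. Put $\mathcal X=L\mathcal E$, and fix $x$ and a cofibrant-fibrant section $S$.

The map $H_xS\to\gamma\mathrm{Lat}_xS$ depends only on $S|_{\mathcal R_{<x}}$. We may therefore choose the values of $S$ at $z\ge x$ anew, factoring each $c$ as a trivial cofibration followed by a fibration. Then $\mathrm{Lat}_xS\to S(x)$ is a weak equivalence.

Take a relative colimit cone of $\gamma S|_K$, which exists by Lemma 3.7. Apply (3.2) with $U=\emptyset$ and $V=\{x\}\star N$. This extends the cone and $\gamma S|_{K\star\{x\}\star N}$ to a diagram on $K\star\Delta^1\star N$, that is, to an edge of $D(K,N)$. Lemma 3.8(2) gives a map $Z\to\gamma S$ over $\mathcal R_{\le x}$ which is the identity over $\mathcal R_{<x}$, and such that $Z|_{K\star\{x\}}$ is a relative colimit.

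Regard this map as a section of $\mathcal X/\gamma S$ over $\mathcal R_{\le x}$. It extends to $\mathcal R$. Indeed, Lemmas 3.7 and 3.8 apply to $\mathcal X/\gamma S$ by Lemma 3.6. At each later object, a relative limit cone gives a vertex of the corresponding $D(K,N)$ by the dual of (3.2), and Lemma 3.8(2) then provides an extension.

Since the comparison is an equivalence, (F1) represents $Z\to\gamma S$ by a map $u:X\to S$ of cofibrant-fibrant sections. It is a weak equivalence over $\mathcal R_{<x}$. Hence $H_xu$ is an equivalence, since each $k_!$ preserves weak equivalences between cofibrant objects.

The map $\mathrm{Lat}_xu$ is also a weak equivalence. To see this, factor $u$ as a Reedy cofibration followed by a trivial fibration. Apply Lemma 2.2 to the first factor, and Ken Brown's lemma for $\mathrm{Lat}_x$ to the second.

Now consider
$$H_xX\longrightarrow\gamma\mathrm{Lat}_xX\longrightarrow\gamma X(x)\longrightarrow\gamma S(x).$$
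The first two maps compose to an equivalence, because $H_xX$ and $\gamma X(x)$ are both relative colimits of $\gamma X|_K$. The last two compose to the image of the weak equivalence $\mathrm{Lat}_xX\to\mathrm{Lat}_xS\to S(x)$. By two-out-of-six, the first map is an equivalence. Transporting it along $u$, we conclude that $H_xS\to\gamma\mathrm{Lat}_xS$ is an equivalence. ∎
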